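\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{numba}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Dy}{\mathbb{D}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\BRP}{\mathscr{C}}
\newcommand{\D}[2]{\mathscr{D}^{#1}_{#2}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cnorm}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Controlled rough paths in Schauder coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

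\begin{abstract}
We give a short proof of the theorem of Ghani Varzaneh, Riedel, Schmeding and Tapia that the spaces of controlled branched rough paths of any order form a continuous field of Banach spaces. A controlled path is expanded in Schauder tent functions, each coefficient being transported along the rough path from the peak of its tent. The remainder of such an expansion is linear in the rough path and is bounded by two geometric series. This gives a continuous section through every controlled path, with no loss of H\"older regularity. The proof needs neither integration nor an induction over the order.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of results}

In Gubinelli's approach \cite{Gub04,Gub10} to Lyons' theory of rough paths \cite{Lyo98}, each rough path $\bX$ has its own Banach space $\D{\alpha}{\bX}$ of integrands, the paths controlled by $\bX$. This space moves when $\bX$ does. Stability estimates handle the problem with a distance $\cnorm{\,\cdot\,;\,\cdot\,}$ that compares the remainders of paths controlled by different rough paths \cite{FaH20}. When $\bX$ is random, as for the delay equations of \cite{GRS22}, one also needs to know how the spaces themselves fit together.

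Ghani Varzaneh, Riedel, Schmeding and Tapia \cite{GRST} showed that they form a continuous field of Banach spaces (Definition~\ref{def:field}). Their Theorem~1.1 is stated for the spaces $\D{\alpha}{\bX}$, which they define under the standing assumption $1/\alpha\notin\N$. The detailed results behind it, Theorem~3.10 and Corollary~4.10, concern the closures $\D{\alpha,\beta}{\bX}$ of these spaces in a weaker norm. We prove both versions by one argument.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$ and let $\BRP^\alpha$ be the space of $\alpha$-H\"older branched rough paths.
\begin{enumerate}
\item[(a)] If $1/\alpha\notin\N$, the spaces $(\D{\alpha}{\bX},\cnorm{\cdot}_\alpha)$ form a continuous field of Banach spaces over $\BRP^\alpha$.
\item[(b)] If $0<\beta<\alpha$, the spaces $(\D{\alpha,\beta}{\bX},\cnorm{\cdot}_\beta)$ form a separable continuous field of Banach spaces over $\BRP^\alpha$.
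\end{enumerate}
The field consists of all sections that are continuous for $\cnorm{\,\cdot\,;\,\cdot\,}_\alpha$ in case \textup{(a)} and for $\cnorm{\,\cdot\,;\,\cdot\,}_\beta$ in case \textup{(b)}. Every element of every fibre lies on such a section.
\end{theorem}

The difficulty is to produce enough continuous sections. In \cite{GRST} they are built by recursive rough integration, using Foissy's basis of the Connes--Kreimer algebra and the sewing lemma. Their density is then proved by approximating on short intervals and gluing. For the case of order two see also \cite{GRS22,GR23}. Here the sections are given by the formula
\[
(S_\bX a)_t=\sum_{m\ \mathrm{dyadic}}\varphi_m(t)\,G^\bX_{t,m}a_m ,
\]
where $\varphi_m$ is the Schauder tent with peak at $m$, and $G^\bX_{t,m}$ is the linear map by which $\bX$ re-expands a vector from time $m$ to time $t$. We show that these series, with coefficients in a weighted $\ell^\infty$ space independent of $\bX$, are exactly the controlled paths. The only outside fact used in the proof is that the piecewise linear interpolations of a continuous function converge uniformly.

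The ingredients have precedents. For $\alpha>1/2$ the expansion is Ciesielski's isomorphism between a H\"older space and $\ell^\infty$ \cite{Cie60}, and our main estimate is modelled on his. Gubinelli, Imkeller and Perkowski \cite{GIP16} used Schauder functions to develop rough integration at order two. The closest earlier idea is due to Singh and Teichmann \cite[Section~3]{ST18}. In a regularity structure they multiply a transported vector by a smooth cut-off, observe the one-term form of our identity \eqref{eq:remainder}, and prove that these ``localized constants'' span a dense subspace. In the H\"older setting this density holds in a weaker norm, so it corresponds to (b) and not to (a). What we add is the choice of tents as cut-offs and of their peaks as base points. The expansion then becomes exact, and its coefficients are averages of remainders, so no separate approximation argument is needed.

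Parametrisations by linear spaces are also known. For controlled paths of order two, one comes from the Lyons--Victoir extension \cite[Remark~4.8]{FaH20}. Bailleul and Hoshino \cite[Theorem~5]{BH} obtain one for modelled distributions by paracontrolled calculus. For the rough paths themselves see \cite{TZ,BZ}. None of these results is used below.

The formula for $S_\bX$ has some further consequences.
\begin{itemize}
\item It trivialises the bundle of controlled paths explicitly. The tube topology of the field is the usual metric topology, and in case (b) the total space over the geometric rough paths is Polish (Corollary~\ref{cor:bundle}).
\item Truncating the series approximates a controlled path of any order, with an explicit rate (Remark~\ref{rem:approx}).
\end{itemize}

Section~\ref{sec:brp} fixes the notation, and Section~\ref{sec:main} establishes the expansion. In Section~\ref{sec:bundle} we deduce Theorem~\ref{thm:main} and its consequences, and show by an example that the restriction on $\alpha$ in (a) cannot be dropped.

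\section{Branched rough paths and transport}\label{sec:brp}

Fix $T>0$, a finite set $A$ of labels and $\alpha\in(0,1)$, and put $N=\lfloor1/\alpha\rfloor$. The letter $\gamma$ denotes an exponent in $(0,\alpha]$, which will be $\alpha$ or $\beta$; the integer $N$ does not change with $\gamma$. Constants $C$ depend only on $T$, $A$ and the exponents.

\begin{numba}
Let $\cH$ be the Connes--Kreimer Hopf algebra. It has as a basis the rooted forests with labels in $A$. We write $|h|$ for the number of vertices of a forest $h$, and $\mathbf 1$ for the empty forest. We use two properties of the coproduct $\Delta$. It is coassociative, and for each forest $g$,
\begin{equation}\label{eq:coproduct}
\Delta g-\mathbf 1\otimes g\in\operatorname{span}\{k\otimes h:\ k,h\text{ forests},\ |k|\ge1,\ |k|+|h|=|g|\}.
\end{equation}
The convolution of linear functionals on $\cH$ is $\phi\star\psi=(\phi\otimes\psi)\Delta$.
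\end{numba}

\begin{numba}
An element of $\BRP^\alpha$ is a family $\bX=(\bX_{s,t})_{s,t\in[0,T]}$ of characters of $\cH$ that satisfies Chen's relation $\bX_{s,u}\star\bX_{u,t}=\bX_{s,t}$ for all $s,u,t$, and whose values on forests satisfy $|\bX^h_{s,t}|\lesssim|t-s|^{|h|\alpha}$. With $\|F\|_\theta=\sup_{s\ne t}|F_{s,t}|/|t-s|^\theta$, the metric on $\BRP^\alpha$ is
\[
\rho_\alpha(\bX,\bY)=\max_{1\le|h|\le N}\|\bX^h-\bY^h\|_{|h|\alpha}.
\]
The trivial rough path vanishes on all non-empty forests, and $\cnorm{\bX}_\alpha$ is the distance from $\bX$ to it.
\end{numba}

\begin{numba}\label{par:controlled}
Let $V$ be the finite-dimensional space spanned by the forests with $|h|<N$, and write $v^h$ for the coordinates of $v\in V$. Define the \emph{transport maps}
\[
G^\bX_{t,s}=(\bX_{s,t}\otimes\id)\Delta\colon V\to V .
\]
We omit $\bX$ when it is fixed. By \eqref{eq:coproduct}, coassociativity and Chen's relation,
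\begin{equation}\label{eq:chen}
G_{t,t}=\id,\qquad G_{t,u}G_{u,s}=(\bX_{s,u}\otimes\bX_{u,t}\otimes\id)(\id\otimes\Delta)\Delta=G_{t,s}.
\end{equation}
The \emph{remainder} of a path $\bZ\colon[0,T]\to V$ is
\[
R_{s,t}=\bZ_t-G_{t,s}\bZ_s .
\]
In the notation of \cite{GRST}, its coordinates are $R^h_{s,t}=\langle h,\bZ_t\rangle-\langle\bX_{s,t}\star h,\bZ_s\rangle$. Let $B^\gamma$ be the normed space of pairs $(v,R)$, with $v\in V$ and $R\colon[0,T]^2\to V$ vanishing on the diagonal, such that
\[
\|(v,R)\|_{B^\gamma}=\sum_{|h|<N}\bigl(|v^h|+\|R^h\|_{(N-|h|)\gamma}\bigr)<\infty .
\]
Put $J_\bX\bZ=(\bZ_0,R)$. The space $\D{\gamma}{\bX}$ of \emph{controlled paths} consists of all $\bZ$ with $J_\bX\bZ\in B^\gamma$. For $\bZ\in\D{\gamma}{\bX}$ and $\tilde\bZ\in\D{\gamma}{\bY}$ set
\[
\cnorm{\bZ}_\gamma=\|J_\bX\bZ\|_{B^\gamma},\qquad
\cnorm{\bZ;\tilde\bZ}_\gamma=\|J_\bX\bZ-J_\bY\tilde\bZ\|_{B^\gamma}.
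\]
For $0<\beta<\alpha$, the closure of $\D{\alpha}{\bX}$ in $\D{\beta}{\bX}$ is denoted by $\D{\alpha,\beta}{\bX}$.
\end{numba}

\begin{numba}
To treat all degrees at once, we give $V$ one norm for each time scale $\lambda\in(0,T]$:
\[
|v|_\lambda=\sum_{|h|<N}\lambda^{-(N-|h|)\gamma}\,|v^h| .
\]
Since the sum is finite,
\begin{equation}\label{eq:equiv}
C^{-1}\|(v,R)\|_{B^\gamma}\le|v|_T+\sup_{s\ne t}|R_{s,t}|_{|t-s|}\le C\|(v,R)\|_{B^\gamma}.
\end{equation}
Since the exponents $(N-|h|)\gamma$ lie between $\gamma$ and $N\gamma$,
\begin{equation}\label{eq:scale}
|v|_\lambda\le(\mu/\lambda)^{N\gamma}|v|_\mu
\quad\text{and}\quad
|v|_\mu\le(\lambda/\mu)^{\gamma}|v|_\lambda
\qquad\text{for }\lambda\le\mu .
\end{equation}
\end{numba}

\begin{lemma}\label{lem:transport}
If $\lambda\in(0,T]$ and $|t-s|\le2\lambda$, then for all $v\in V$,
\[
|(G^\bX_{t,s}-G^\bY_{t,s})v|_\lambda\le C\rho_\alpha(\bX,\bY)|v|_\lambda,
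\qquad
|G^\bX_{t,s}v|_\lambda\le C(1+\cnorm{\bX}_\alpha)|v|_\lambda .
\]
\end{lemma}

\begin{proof}
As $|\cdot|_\lambda$ is a weighted $\ell^1$ norm, we may assume that $v$ is a forest $g$. By \eqref{eq:coproduct}, $(G^\bX_{t,s}-G^\bY_{t,s})g$ is a fixed linear combination of vectors $(\bX^k_{s,t}-\bY^k_{s,t})h$ with $|k|\ge1$ and $|k|+|h|=|g|$. Since $\gamma\le\alpha$, the norm of each is at most
\[
\rho_\alpha(\bX,\bY)(2\lambda)^{|k|\alpha}\lambda^{-(N-|h|)\gamma}
\le C\rho_\alpha(\bX,\bY)\lambda^{-(N-|g|)\gamma}
=C\rho_\alpha(\bX,\bY)|g|_\lambda .
\]
For the second bound take $\bY$ trivial, so that $G^\bY=\id$.
\end{proof}

In particular, taking $\lambda=T$ shows that the maps $G^\bX_{t,s}$ are bounded uniformly in $s$ and $t$.

\section{Main expansion result}\label{sec:main}

For $n\ge0$ let $\Dy_n=\{j2^{-n}T: j\text{ odd},\ 1\le j\le2^n\}$ be the $n$-th generation of dyadic points, so that $\Dy_0=\{T\}$. For $m\in\Dy_n$ and $t\in[0,T]$ put
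\[
\lambda_m=2^{-n}T,\qquad\varphi_m(t)=\max\{0,\,1-|t-m|/\lambda_m\}.
\]
At any given time, at most one tent of each generation is non-zero. We also set $\lambda_0=T$, $\varphi_0\equiv1$ and $\Dy=\{0\}\cup\bigcup_n\Dy_n$. Sums over $\Dy$ are taken generation by generation.

Every continuous $f\colon[0,T]\to V$ has a unique Faber--Schauder expansion $f=\sum_m\varphi_mb_m$, with
\begin{equation}\label{eq:faber}
b_0=f_0,\qquad b_T=f_T-f_0,\qquad b_m=f_m-\tfrac12(f_{m-\lambda_m}+f_{m+\lambda_m})\quad(0<m<T).
\end{equation}
Indeed, the partial sums are the dyadic piecewise linear interpolations of $f$, and evaluation at the dyadic points gives uniqueness.

\begin{defn}
Let $\ell_\gamma$ be the Banach space of families $a=(a_m)_{m\in\Dy}$ in $V$ with
\[
\|a\|_{\ell_\gamma}=\sup_m|a_m|_{\lambda_m}<\infty,
\]
and let $\ell^0_\gamma$ be the closure of the finitely supported families. For $a\in\ell_\gamma$ define
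\[
(S_\bX a)_t=\sum_{m\in\Dy}\varphi_m(t)\,G^\bX_{t,m}a_m .
\]
\end{defn}

The series converges absolutely, because $|a_m|_T\le2^{-n\gamma}\|a\|_{\ell_\gamma}$ for $m\in\Dy_n$ by \eqref{eq:scale}. We have $(S_\bX a)_0=a_0$. Since $G_{t,s}G_{s,m}=G_{t,m}$, the remainder of $S_\bX a$ is
\begin{equation}\label{eq:remainder}
R_{s,t}=\sum_{m\ne0}\bigl(\varphi_m(t)-\varphi_m(s)\bigr)\,G^\bX_{t,m}a_m .
\end{equation}
The right-hand side is linear in $G^\bX$. One estimate therefore controls both its size and its dependence on $\bX$.

\subsection{From coefficients to paths}

\begin{lemma}\label{lem:synthesis}
If $N\gamma<1$ and $a\in\ell_\gamma$, then $S_\bX a\in\D{\gamma}{\bX}$ and
\[
\cnorm{S_\bX a}_\gamma\le C(1+\cnorm{\bX}_\alpha)\|a\|_{\ell_\gamma},
\qquad
\cnorm{S_\bX a;S_\bY a}_\gamma\le C\rho_\alpha(\bX,\bY)\|a\|_{\ell_\gamma}.
\]
\end{lemma}

\begin{proof}
Let $K$ be $G^\bX$ or $G^\bX-G^\bY$, and let $\kappa$ be the corresponding factor $C(1+\cnorm{\bX}_\alpha)$ or $C\rho_\alpha(\bX,\bY)$ from Lemma~\ref{lem:transport}. Fix $s\ne t$ and put $r=|t-s|$. By \eqref{eq:equiv} and \eqref{eq:remainder}, it suffices to show that
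\begin{equation}\label{eq:goal}
\sum_{m\ne0}|\varphi_m(t)-\varphi_m(s)|\,|K_{t,m}a_m|_r\le C\kappa\|a\|_{\ell_\gamma}.
\end{equation}
Only those $m$ contribute whose tent is non-zero at $s$ or at $t$, and there are at most two of them in each generation. For such an $m$ put $\mu=\max\{r,\lambda_m\}$. Then $|t-m|\le2\mu$ and $|\varphi_m(t)-\varphi_m(s)|\le r/\mu$. By \eqref{eq:scale} and Lemma~\ref{lem:transport}, the term with index $m$ is at most
\[
\Bigl(\frac r\mu\Bigr)^{1-N\gamma}|K_{t,m}a_m|_\mu
\le\kappa\Bigl(\frac r\mu\Bigr)^{1-N\gamma}|a_m|_\mu
\le\kappa\Bigl(\frac r\mu\Bigr)^{1-N\gamma}\Bigl(\frac{\lambda_m}\mu\Bigr)^{\gamma}\|a\|_{\ell_\gamma}.
\]
The product of the two powers is $(r/\lambda_m)^{1-N\gamma}$ if $\lambda_m\ge r$, and $(\lambda_m/r)^\gamma$ otherwise. Summing these two geometric series over the generations gives \eqref{eq:goal} with $C=2(1-2^{N\gamma-1})^{-1}+2(1-2^{-\gamma})^{-1}$.
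\end{proof}

\subsection{From paths to coefficients}

\begin{lemma}\label{lem:analysis}
Let $\bZ\in\D{\gamma}{\bX}$ have remainder $R$, and put
\begin{equation}\label{eq:coeff}
a_0=\bZ_0,\qquad a_T=R_{0,T},\qquad a_m=\tfrac12(R_{m-\lambda_m,m}+R_{m+\lambda_m,m})\quad(0<m<T).
\end{equation}
Then $\|a\|_{\ell_\gamma}\le C\cnorm{\bZ}_\gamma$, and $a$ is the unique element of $\ell_\gamma$ with $S_\bX a=\bZ$.
\end{lemma}

\begin{proof}
The bound is immediate from \eqref{eq:equiv}. Let $f_t=G_{0,t}\bZ_t$. By \eqref{eq:chen} we have $f_t-f_s=G_{0,t}R_{s,t}$. Hence $f$ is continuous, and its coefficients \eqref{eq:faber} are $b_m=G_{0,m}a_m$. For any $a'\in\ell_\gamma$, applying the invertible map $G_{0,t}$ at each time $t$ turns the equation $\bZ=S_\bX a'$ into
\[
f=\sum_m\varphi_m\,G_{0,m}a'_m .
\]
By existence and uniqueness of the Faber--Schauder expansion, this holds exactly when $a'=a$.
\end{proof}

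\begin{theorem}\label{thm:iso}
If $N\gamma<1$, then $S_\bX\colon\ell_\gamma\to\D{\gamma}{\bX}$ is an isomorphism of Banach spaces. If $0<\beta<\alpha$, it restricts to an isomorphism $\ell^0_\beta\to\D{\alpha,\beta}{\bX}$.
\end{theorem}

\begin{proof}
The first claim is the combination of the two lemmas. It applies to $\gamma=\beta$, since $N\beta<N\alpha\le1$.

If $a$ is finitely supported, the remainder \eqref{eq:remainder} is $O(|t-s|)$, so $S_\bX a\in\D{\alpha}{\bX}$. Conversely, Lemma~\ref{lem:analysis} writes any $\bZ\in\D{\alpha}{\bX}$ as $S_\bX a$ with $a\in\ell_\alpha$. Let $a^{(n)}$ be obtained from $a$ by setting all generations after the $n$-th to zero. The norm $|\cdot|_\lambda$ for the exponent $\beta$ is at most $C\lambda^{\alpha-\beta}$ times the one for $\alpha$, so
\begin{equation}\label{eq:tail}
\|a-a^{(n)}\|_{\ell_\beta}\le C2^{-n(\alpha-\beta)}\|a\|_{\ell_\alpha}.
\end{equation}
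Thus $S_\bX\{\text{finitely supported }a\}\subset\D{\alpha}{\bX}\subset S_\bX\ell^0_\beta$. Taking closures in $\D{\beta}{\bX}$ proves the second claim.
\end{proof}

\begin{remark}\label{rem:approx}
By \eqref{eq:tail} and the two lemmas, every $\bZ=S_\bX a\in\D{\alpha}{\bX}$ satisfies
\[
\cnorm{\bZ-S_\bX a^{(n)}}_\beta\le C(1+\cnorm{\bX}_\alpha)\,2^{-n(\alpha-\beta)}\cnorm{\bZ}_\alpha .
\]
\end{remark}

\section{The Banach bundle of controlled paths}\label{sec:bundle}

Throughout this section, the triple $(\gamma,\ell,E_\bX)$ stands for $(\alpha,\ell_\alpha,\D{\alpha}{\bX})$ in case (a) of Theorem~\ref{thm:main}, and for $(\beta,\ell^0_\beta,\D{\alpha,\beta}{\bX})$ in case (b). In both cases $N\gamma<1$, and $S_\bX\colon\ell\to E_\bX$ is an isomorphism by Theorem~\ref{thm:iso}.

\subsection{The continuous field}

\begin{defn}[{\cite[Chapter~10]{Dix77}}]\label{def:field}
Banach spaces $(E_x)_{x\in M}$, indexed by a topological space $M$, form a \emph{continuous field} with set of sections $\Gamma\subset\prod_xE_x$ if the following hold.
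\begin{enumerate}
\item[(i)] $\Gamma$ is a linear subspace.
\item[(ii)] The values $\sigma(x)$, $\sigma\in\Gamma$, are dense in $E_x$ for each $x$.
\item[(iii)] The function $x\mapsto\|\sigma(x)\|$ is continuous for each $\sigma\in\Gamma$.
\item[(iv)] A section $\tau\in\prod_xE_x$ lies in $\Gamma$ whenever, for each $x$ and $\varepsilon>0$, some $\sigma\in\Gamma$ satisfies $\|\tau(y)-\sigma(y)\|\le\varepsilon$ for all $y$ near $x$.
\end{enumerate}
The field is \emph{separable} if a countable subset of $\Gamma$ already satisfies (ii).
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma$ be the set of sections $\sigma\in\prod_\bX E_\bX$ that are continuous for $\cnorm{\,\cdot\,;\,\cdot\,}_\gamma$. This means that $\bX\mapsto J_\bX\sigma(\bX)$ is a continuous map from $\BRP^\alpha$ to the fixed normed space $B^\gamma$. Each $J_\bX$ is a linear isometry, so (i) and (iii) hold. So does (iv), because a map into $B^\gamma$ is continuous if near each point it can be approximated uniformly, to any given accuracy, by a continuous map.

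For $a\in\ell$, the section $\sigma_a(\bX)=S_\bX a$ belongs to $\Gamma$ by Lemma~\ref{lem:synthesis}. Since $S_\bX\ell=E_\bX$, one of these sections passes through each element of each fibre, which gives (ii). In case (b), the finitely supported families with rational coordinates are dense in $\ell^0_\beta$. The corresponding countably many sections $\sigma_a$ therefore have dense values in every fibre.
\end{proof}

\begin{remark}
In case (b), $\Gamma$ is the field constructed in \cite{GRST}. That field is the unique one containing a certain family of sections \cite[Corollary~4.10]{GRST}, and those sections belong to $\Gamma$ by \cite[Theorem~3.4]{GRST}. This comparison plays no part in the proof.
\end{remark}

\subsection{Properties of the bundle}

The total space $E=\bigsqcup_\bX E_\bX$ carries the \emph{flat metric} $\rho_\alpha(\bX,\bY)+\cnorm{\bZ;\tilde\bZ}_\gamma$. It also carries the \emph{tube topology} of the field, which is generated by the sets
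\[
W(\sigma,U,\varepsilon)=\{(\bX,\bZ)\in E:\ \bX\in U,\ \cnorm{\bZ-\sigma(\bX)}_\gamma<\varepsilon\}
\]
with $\sigma\in\Gamma$, $U\subset\BRP^\alpha$ open and $\varepsilon>0$.

\begin{corollary}\label{cor:bundle}
The flat metric induces the tube topology, and $(\bX,a)\mapsto(\bX,S_\bX a)$ is a fibrewise linear homeomorphism $\BRP^\alpha\times\ell\to E$. In case \textup{(b)}, the part of $E$ over any Polish subspace of $\BRP^\alpha$, such as the geometric rough paths, is Polish.
\end{corollary}

\begin{proof}
Tubes are open for the flat metric by the definition of $\Gamma$. Conversely, given $(\bX,\bZ)\in E$ and $\varepsilon>0$, choose $\sigma\in\Gamma$ with $\sigma(\bX)=\bZ$ and put $U=\{\bY:\rho_\alpha(\bX,\bY)+\cnorm{\bZ;\sigma(\bY)}_\gamma<\varepsilon\}$. The tube $W(\sigma,U,\varepsilon)$ contains $(\bX,\bZ)$ and lies in the ball of radius $2\varepsilon$ around it.

Next, for $a,a'\in\ell$ we have
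\[
C^{-1}\|a-a'\|_{\ell_\gamma}\le\cnorm{S_\bX a;S_\bY a'}_\gamma
\le C\rho_\alpha(\bX,\bY)\|a\|_{\ell_\gamma}+C(1+\cnorm{\bY}_\alpha)\|a-a'\|_{\ell_\gamma}.
\]
The upper bound follows from Lemma~\ref{lem:synthesis}. The lower bound holds because \eqref{eq:coeff} defines a bounded linear map $B^\gamma\to\ell_\gamma$ that does not depend on the rough path. This proves the homeomorphism. The last claim follows since $\ell^0_\beta$ is a separable Banach space.
\end{proof}

\begin{remark}
For $\alpha=1/2$, the sections of $(\D{\alpha}{\bX})$ that are continuous for $\cnorm{\,\cdot\,;\,\cdot\,}_\alpha$ do not satisfy (ii). To see this, take $T=1$ and one label, and let $w=x+iy$ be the L\'evy C curve. It runs from $0$ to $1$, and its increment $\zeta$ over any dyadic interval splits into $\frac{1+i}2\zeta$ on the first half and $\frac{1-i}2\zeta$ on the second. It is $\frac12$-H\"older by \cite{Cie60}. For $\epsilon>0$, the canonical lifts $\bX^\epsilon$ of the scalar paths $\epsilon x$ tend to the trivial rough path as $\epsilon\to0$, and the trivial rough path controls $(0,y)$.

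Suppose that $\bX^\epsilon$ controls $(z,\tilde y)$, so that $z_t-z_s=\epsilon\tilde y_s(x_t-x_s)+O(|t-s|)$. Then the left-point Riemann sums $I_n(\tilde y)$ of $\int\tilde y\,\mathrm dx$ along the partitions of mesh $2^{-n}$ are bounded. On the other hand,
\[
I_n(\tilde y)-I_{n-1}(\tilde y)=\sum_{m\in\Dy_n}(\tilde y_m-\tilde y_{m-\lambda_m})(x_{m+\lambda_m}-x_m).
\]
For $\tilde y=y$ and $n\ge2$ this equals $\sum_m(\operatorname{Im}u_m)^2=\frac14$, because the vectors $u_m=w_m-w_{m-\lambda_m}$ have length $2^{-n/2}$ and come in orthogonal pairs. Replacing $y$ by $\tilde y$ changes the sum by at most $\frac12\|\tilde y-y\|_{1/2}\|x\|_{1/2}$, where the seminorms are those of the increments. Hence $\|\tilde y-y\|_{1/2}\ge1/(2\|x\|_{1/2})$ for every $\epsilon$, and no continuous section comes close to $(0,y)$.
\end{remark}

\end{document}
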